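# Stochastic evolution equations with jumps: well-posedness and smooth dependence for every $C_0$-semigroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marinelli, Prévôt and Röckner proved that equations with multiplicative Wiener and Poisson noise are well posed in $L^p(\Omega;\text{càdlàg paths})$ when the semigroup is quasi-contractive. We prove this for every $C_0$-semigroup on a 2-smooth Banach space and every $p>0$. In the same generality, we find the exact range of exponents for which the solution map is of class $C^n$. The main tool is a maximal inequality for convolutions with jumps that needs no contractivity, dilation or analyticity. It requires only logarithmically more than square integrability in time, and we determine the critical power of the logarithm.

## 1. Introduction

### 1.1 Setting

Let $E$ be a separable real Banach space that is 2-smooth:
$$|x+y|^2+|x-y|^2\le 2|x|^2+2D_E^2|y|^2\qquad(x,y\in E).$$
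Examples are Hilbert spaces and the spaces $L^r$, $2\le r<\infty$.

Fix $T<\infty$ and a stochastic basis satisfying the usual conditions. It carries a cylindrical Wiener process $W$ on a separable Hilbert space $\mathcal U$, and a Poisson random measure $\mu$ with compensator $dt\,m(dz)$. The space $(Z,\mathcal Z,m)$ is $\sigma$-finite and countably generated, and $\bar\mu=\mu-dt\,m(dz)$. We write $\gamma=\gamma(\mathcal U,E)$ for the radonifying operators, which are the Hilbert–Schmidt operators when $E$ is Hilbert. As usual, this covers $Q$-Wiener processes.

Let $A$ generate a $C_0$-semigroup $S$ on $E$. We study
$$du=[Au+f(t,u)]\,dt+B(t,u)\,dW+\int_Z G(t,u(t-),z)\,\bar\mu(dt,dz),\qquad u(0)=x. \tag{1}$$
The coefficients may be random. They are jointly measurable, with the predictable $\sigma$-field in $(\omega,t)$. A mild solution is a solution of $u=S(\cdot)x+\Psi(u)$, where
$$\Psi(u)(t)=\int_0^tS(t-s)\Big[f(s,u(s-))\,ds+B(s,u(s-))\,dW(s)+\int_ZG(s,u(s-),z)\,\bar\mu(ds,dz)\Big].$$
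Put $\mathbb L_p=L^p(\Omega,\mathcal F_0;E)$ and $u^*=\sup_{t\le T}|u(t)|$. Let $\mathbb H_p$ be the space of adapted càdlàg processes with $\|u\|_p:=\|u^*\|_{L^p(\Omega)}<\infty$.

### 1.2 Previous results

**The equation.** For Hilbert $E$, $p\ge2$ and $\|S(t)\|\le e^{\eta t}$, Marinelli, Prévôt and Röckner [MPR, Theorem 2.4] proved that (1) has a Lipschitz solution map $\mathbb L_p\to\mathbb H_p$. For smooth coefficients, their Theorems 2.7 and 2.8 show that the map $\mathbb L_q\to\mathbb H_p$ is $C^1$ if $q>p$ and $C^2$ if $q>4p$.

Marinelli and Scarpa [MS] extended well-posedness to all $p>0$ and to more general random measures. They also gave sufficient conditions for Fréchet differentiability of any order, allowing higher derivatives of polynomial growth. They too assume a contraction semigroup on a Hilbert space.

**Convolutions with jumps.** Maximal inequalities are known for quasi-contractive semigroups on Hilbert spaces [K, HS, MPR] and on smooth Banach spaces [ZBH, ZBL, NV]. They transfer to semigroups with a suitable dilation, for example when $-A$ has a bounded $H^\infty$-calculus of angle less than $\pi/2$ (see [NV]).

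**Arbitrary semigroups.** The results I know of concern Wiener noise. Factorization [DKZ] gives continuous paths for integrands in $L^r(0,T)$, $r>2$. Since it produces continuous paths, it cannot treat jumps. Veraar and van Winden [VvW] recently showed that the endpoint $r=2$ fails. By chaining, they also proved a positive result for integrands with a deterministic envelope in $L^2(0,T)$.

### 1.3 New results

Hypothesis $(H_p)$ requires functions $\ell_0,\ell\in L^1(0,T)$ such that, for all arguments and for $\rho\in\{2,p\vee2\}$,
$$\begin{aligned}
|S(r)(f(t,x)-f(t,y))|&\le \ell_0(r)|x-y|,& |S(r)f(t,0)|&\le\ell_0(r),\\
\|B(t,x)-B(t,y)\|_\gamma^2&\le\ell(t)|x-y|^2,&\|B(t,0)\|_\gamma^2&\le\ell(t),\\
\textstyle\int_Z|G(t,x,z)-G(t,y,z)|^\rho\,dm&\le\ell(t)|x-y|^\rho,&\textstyle\int_Z|G(t,0,z)|^\rho\,dm&\le\ell(t).
\end{aligned}$$
The assumptions of [MPR, Theorem 2.4] involve a function $h\in L^p(0,T)$. They imply $(H_p)$ with $\ell_0=C(1+h)$ and $\ell=C(1+h^p)$.

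**Theorem A.** *Let $S$ be any $C_0$-semigroup on $E$, let $0<p<\infty$, and assume $(H_p)$. For each $x\in\mathbb L_p$, equation (1) has a unique mild solution $u(x)\in\mathbb H_p$. The map $x\mapsto u(x)$ is Lipschitz from $\mathbb L_p$ to $\mathbb H_p$.*

For smooth dependence, fix $1<p\le q<\infty$, an integer $n\ge1$ and $\kappa\ge0$. Regard $F=(f,B,G)$ as taking values in
$$\mathcal Y=E\times\gamma\times(L^2\cap L^{q\vee2})(Z,m;E).$$
Assume that $F(\omega,t,\cdot)\in C^n(E;\mathcal Y)$ and that, uniformly in $(\omega,t)$,
$$|F(t,0)|_{\mathcal Y}\le C,\qquad \|D^kF(t,x)\|\le C(1+|x|)^{(k-1)\kappa}\quad(1\le k\le n). \tag{2}$$
This includes Lipschitz coefficients whose higher derivatives all grow at most like $|x|^\kappa$.

**Theorem B.** *Let $S$ be any $C_0$-semigroup on $E$ and assume (2). If*
$$q>np\qquad\text{and}\qquad q\ge\big(n+(n-1)\kappa\big)p, \tag{3}$$
*then the solution map belongs to $C^n(\mathbb L_q;\mathbb H_p)$, and $\|D^nu(x)\|\le C(1+\|x\|_q)^{(n-1)\kappa}$.*

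*Conversely, suppose that (3) fails and $\mathcal F_0$ is atomless. Then some equation on $\mathbb R^2$ satisfies (2) and has a solution map that is not in $C^n(\mathbb L_q;\mathbb H_p)$.*

For bounded derivatives the exact condition is therefore $q>np$.

Both theorems rest on a maximal inequality. Let $S(t,s)$, $0\le s\le t\le T$, be a strongly continuous evolution family on $E$ with $\|S(t,s)\|\le K$, where $K\ge1$. For predictable $b$ and $g$ with values in $\gamma$ and $E$, put
$$a(s)=\|b(s)\|_\gamma^2+\int_Z|g(s,z)|^2\,m(dz),\qquad Q_t=\int_0^ta(s)\,ds.$$
We call $Q$ the *energy* and assume $Q_T<\infty$ a.s. Define
$$M_t=\int_0^tb\,dW+\int_0^t\!\!\int_Zg\,d\bar\mu,\qquad J=\sup_{t\le T}|\Delta M_t|, \tag{4}$$
$$X(t)=\int_0^tS(t,s)b(s)\,dW(s)+\int_0^t\!\!\int_ZS(t,s)g(s,z)\,\bar\mu(ds,dz).$$

A *clock* is a deterministic increasing homeomorphism $c:[0,T]\to[0,1]$. Given a clock, put $\delta_j=2^{1-2^j}$ for $j\ge0$, and
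$$V^j_t=\sup\big\{(Q_v-Q_u)^{1/2}:\ 0\le u\le v\le t,\ c(v)-c(u)\le\delta_j\big\},\qquad \Phi_t=\sum_{j\ge0}2^{j/2}V^j_t .$$
Thus $\Phi_T$ is a discrete Fernique integral of the random modulus of continuity of $Q$.

**Theorem C.** *If $\Phi_T<\infty$ a.s. for some clock, then $X$ has a càdlàg modification. For $0<p<\infty$ it satisfies*
$$\|X^*\|_p\le C_{p,D_E}K^2\big(\|\Phi_T\|_p+\mathbf 1_{\{p>2\}}\|J\|_p\big).$$

**Corollary D.**

1. *For $p>2$, the Bichteler–Jacod inequality of [MPR, Proposition 3.3] holds without dissipativity:*
$$\mathbb E(X^*)^p\le C_{p,D_E,T}K^{2p}\,\mathbb E\int_0^T\Big(a(s)^{p/2}+\int_Z|g(s,z)|^p\,m(dz)\Big)ds .$$
2. *If $\beta>1$ and $\int_0^Ta\log^\beta(e+a)\,ds<\infty$ a.s., then $X$ has a càdlàg modification. For $c(t)=t/T$ one has $\Phi_T\le C_{\beta,T}\|a\|_{L\log^\beta L}^{1/2}$, with the Luxemburg norm on $(0,T)$.*
3. *Let $L$ be any Lévy process and $S$ any $C_0$-semigroup on a separable Hilbert space. Then $\int_0^tS(t-s)\,dL(s)$ has a càdlàg modification.*

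Part 2 goes beyond [DKZ, VvW] even for Wiener noise. The thresholds $p=2$ and $\beta=1$ cannot be lowered.

**Theorem E.** *Let $0\le\beta<1$, $T=1$, and $Z=(0,\infty)$ with Lebesgue measure. There are a bounded $C_0$-semigroup on a separable Hilbert space and a bounded predictable $g$ such that, with $b=0$,*
$$\int_0^1a\log^\beta(e+a)\,ds\le C\qquad\text{and}\qquad\sup_{t\in\mathbb Q\cap[0,1]}|X(t)|=\infty\qquad\text{a.s.}$$
*The same conclusion holds with $g=0$, a real Brownian motion $W$, and a suitable predictable $b$.*

In particular, Corollary D(1) is false at $p=2$, although Theorem A holds there. The example also shows that Theorem C cannot be reduced to the contractive case by renorming or dilation.

**Scope.** The case $\beta=1$ is not decided here, and the non-Poisson random measures of [MS] are not treated. Condition (2) measures every derivative of $G$ in $L^2\cap L^{q\vee2}$, whereas [MPR, Theorem 2.8] states its bound on $D^2G$ in $L^2\cap L^p$.

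**Sources of ideas.** Chaining with a different truncation at each scale comes from empirical process theory [O]; see [N] for martingale versions. The deterministic clock is in the spirit of the energy-adapted chaining of [VvW]. Lemma 2 uses Lenglart's stopping argument and is related to the bounds in [CvW]. The new ingredient is to truncate jumps at the running random level $2^{-j/2}V^j_t$. This writes $X$ as a uniformly convergent series of càdlàg processes.

## 2. Two martingale lemmas

We use the following standard properties of the integrals (4) in 2-smooth spaces [NV, ZBH].

- $M$ is a càdlàg local martingale, and $\mathbb E(|M_t-M_s|^2\mid\mathcal F_s)\le C_{D_E}\mathbb E(Q_t-Q_s\mid\mathcal F_s)$.
- $\Delta M_t=\int_Zg(t,z)\,\mu(\{t\},dz)$. Hence $\mathbb EJ^p\le\mathbb E\int_0^T\!\int_Z|g|^p\,dm\,ds$.
- If $\int_0^T\!\int_Z|g|\,dm\,ds<\infty$ a.s., the $\bar\mu$-integral is a difference of pathwise integrals.

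We also use Pinelis's inequality [P, Theorem 4.1]. If $(d_i)$ is a finite $E$-valued martingale difference sequence and $r\ge2$, then, with an absolute constant $C$,
$$\Big\|\sum_i d_i\Big\|_r\le C\Big(D_E\sqrt r\,\Big\|\Big(\sum_i\mathbb E_{i-1}|d_i|^2\Big)^{1/2}\Big\|_r+r\,\big\|\max_i|d_i|\big\|_r\Big).$$

**Lemma 1.** *There is $C_0=C_0(D_E)$ such that, for all $r\ge2$,*
$$\|M_T\|_r\le C_0\big(\sqrt r\,\|Q_T^{1/2}\|_r+r\|J\|_r\big).$$

*Proof.* Assume that the right side is finite. By stopping and Fatou's lemma, we may assume that $Q_T$ is bounded and $M^*\in L^r$. Apply Pinelis's inequality to the increments $d_i$ of $M$ along partitions with mesh tending to zero.

Since $M$ is càdlàg, $\limsup\max_i|d_i|\le J$. Also $\max_i|d_i|\le2M^*$.

Next, $\sum_i\mathbb E_{i-1}|d_i|^2\le C_{D_E}\widetilde Q$, where $\widetilde Q=\sum_i\mathbb E_{i-1}\Delta_iQ$. By orthogonality and the continuity of $Q$,
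$$\mathbb E|\widetilde Q-Q_T|^2\le\mathbb E\sum_i(\Delta_iQ)^2\to0 .$$
By the dual Doob inequality, $\widetilde Q$ stays bounded in every $L^\rho$, $\rho<\infty$. Thus $\widetilde Q\to Q_T$ in $L^{r/2}$, and we can pass to the limit. ∎

**Lemma 2.** *Let $p\ge2$ and $n\ge1$. Let $V$ be continuous, adapted and nondecreasing, with $V_0=0$ and $V_T\in L^p$. Let $\mathcal M$ be a family of at most $16^n$ integrals of the form (4), with values in $E$ or $\mathbb R$. Suppose that, at every time $t$, each $N\in\mathcal M$ has energy at most $V_t^2$ and satisfies $|\Delta N_t|\le n^{-1/2}V_t$. Then, with $C_1=16C_0p$,*
$$\max_{N\in\mathcal M}|N_T|\le C_1\sqrt n\,(V_T+\zeta)$$
*for some $\zeta\ge0$ with $\|\zeta\|_p\le2\cdot4^{-n}\|V_T\|_p$.*

*Proof.* Put $r=2pn$ and $\Xi=\max_N|N_T|/(C_1\sqrt n)$. For $\lambda>0$ let $\tau=\inf\{t:V_t>\lambda\}\wedge T$, so that $V_\tau=V_T\wedge\lambda$. Since $\sqrt r+rn^{-1/2}\le4p\sqrt n$, Lemma 1 gives
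$$\|N_\tau\|_r\le\tfrac14C_1\sqrt n\,\|V_T\wedge\lambda\|_r .$$
On $\{V_T\le\lambda\}$ we have $\tau=T$. Markov's inequality and a union bound give
$$\mathbb P(V_T\le\lambda<\Xi)\le16^n4^{-r}\lambda^{-r}\,\mathbb E(V_T\wedge\lambda)^r .$$
Integrate against $p\lambda^{p-1}d\lambda$, using
$$\int_0^\infty p\lambda^{p-1-r}(v\wedge\lambda)^r\,d\lambda=\frac r{r-p}\,v^p\le2v^p.$$
This gives $\mathbb E(\Xi^p-V_T^p)_+\le2\cdot16^{n(1-p)}\mathbb EV_T^p$. Take $\zeta=(\Xi-V_T)_+$. Then $\zeta^p\le(\Xi^p-V_T^p)_+$, and the claim follows because $p\ge2$. ∎

## 3. The maximal inequality

### Proof of Theorem C

Each $V^j$ is continuous, adapted and nondecreasing, and $Q^{1/2}=V^0\ge V^1\ge\cdots$. Since $\Phi_T<\infty$, the series defining $\Phi$ converges uniformly, so $\Phi$ is continuous. In Steps 1–4 we assume that $\Phi_T$ is bounded and $p\ge2$.

**Step 1: truncation.** The grids $\mathbb T_j=c^{-1}(\delta_j\mathbb Z\cap[0,1])$ increase with $j$. A *$j$-cell* is an interval $(u,v]$ between consecutive points of $\mathbb T_j$. Define predictable processes
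$$\varepsilon^j_s=2^{-j/2}V^j_s,\qquad g_{-1}=g,\qquad g_j=g\,\mathbf 1_{\{|g|\le\varepsilon^j\}},\qquad h_j=g_{j-1}-g_j\quad(j\ge0).$$
Where $h_j\ne0$ we have $h_j=g$ and $|g|>\varepsilon^j$. For $j\ge1$ we also have $|h_j|\le\varepsilon^{j-1}$.

Let $I=(u,v]$ be a $j$-cell. For $s\in I$ we have $V^j_s\ge(Q_s-Q_u)^{1/2}$. Therefore
$$\int_I\!\int_Z|h_j|\,dm\,ds\le2^{j/2}\int_I\frac{a(s)\,ds}{(Q_s-Q_u)^{1/2}}=2\cdot2^{j/2}(Q_v-Q_u)^{1/2}\le2\cdot2^{j/2}V^j_T. \tag{5}$$
The set $\{s\in I:Q_s=Q_u\}$ is omitted from these integrals, since $a=0$ a.e. on it.

**Step 2: expansion.** For deterministic $u\le v$ put
$$X_j(u,v)=\int_u^vS(v,s)b\,dW+\int_u^v\!\!\int_ZS(v,s)g_j\,d\bar\mu,\qquad Y_j(u,v)=\int_u^v\!\!\int_ZS(v,s)h_j\,d\bar\mu .$$
By (5), $Y_j$ is a pathwise integral. It is càdlàg in $v$ by strong continuity and dominated convergence.

For $t\in[0,T]$ let $t_0=0$, and for $j\ge1$ let $t_j=\max(\mathbb T_j\cap[0,t])$. Then $t_j\uparrow t$, the interval $(t_j,t]$ lies in a $j$-cell, and $c(t_{j+1})-c(t_j)\le\delta_j$. Define
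$$U_j(t)=Y_j(t_j,t)+S(t,t_{j+1})X_j(t_j,t_{j+1}).$$
The maps $t\mapsto t_j$ are right-continuous step functions, so each $U_j$ is adapted and càdlàg.

The identity $X_{j-1}=Y_j+X_j$ and the evolution property give, a.s. for each $t$,
$$X_{j-1}(t_j,t)=U_j(t)+X_j(t_{j+1},t).$$
Since $X(t)=X_{-1}(t_0,t)$, it follows that
$$X(t)=\sum_{j=0}^kU_j(t)+X_k(t_{k+1},t). \tag{6}$$
The last term has second moment at most $CK^2\,\mathbb E(Q_t-Q_{t_{k+1}})$, which tends to zero.

**Step 3: finitely many martingales at each scale.** For a $j$-cell $I$ define the real martingale
$$N^{j,I}_t=\int_0^t\!\!\int_Z\mathbf 1_I(s)\,|h_j(s,z)|\,\bar\mu(ds,dz).$$
If $(t_j,t]\subset I$, then (5) gives
$$|Y_j(t_j,t)|\le K\int_I\!\int_Z|h_j|\,(d\mu+dm\,ds)\le K\big(|N^{j,I}_T|+4\cdot2^{j/2}V^j_T\big). \tag{7}$$
For $j\ge0$, let $\mathcal M_j$ consist of:

- the martingales $N^{j+1,I}$, where $I$ is a $(j+1)$-cell;
- the integrals (4) with integrands $K^{-1}\mathbf 1_{(u,v]}(s)S(v,s)b(s)$ and $K^{-1}\mathbf 1_{(u,v]}(s)S(v,s)g_j(s,z)$, where $u<v$ lie in $\mathbb T_{j+1}$ and $c(v)-c(u)\le\delta_j$.

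An integral of the second kind has terminal value $K^{-1}X_j(u,v)$. The family has at most $2\delta_{j+1}^{-2}\le16^{2^j}$ members. At time $t$, each has energy at most $(V^j_t)^2$ and jump of norm at most $2^{-j/2}V^j_t$. Lemma 2 with $n=2^j$ therefore gives
$$\max_{N\in\mathcal M_j}|N_T|\le C_12^{j/2}(V^j_T+\zeta_j),\qquad\|\zeta_j\|_p\le2\cdot4^{-2^j}\|\Phi_T\|_p. \tag{8}$$

**Step 4: summation.** By (7) and (8),
$$\sum_{j\ge0}U_j^*\le K\big|N^{0,(0,T]}_T\big|+4K\Phi_T+2K^2C_1\Big(\Phi_T+\sum_{j\ge0}2^{j/2}\zeta_j\Big).$$
The martingale $N^{0,(0,T]}$ has energy at most $Q_T\le\Phi_T^2$ and jumps at most $J$. Applying Lemma 1 to it, we obtain
$$\Big\|\sum_jU_j^*\Big\|_p\le C_{p,D_E}K^2\big(\|\Phi_T\|_p+\|J\|_p\big).$$
For $p=2$ the term $J$ can be dropped, because $\mathbb EJ^2\le\mathbb EQ_T$. In particular, $\sum_jU_j$ converges uniformly a.s. Its sum is càdlàg, and by (6) it is a modification of $X$. This proves the theorem when $\Phi_T$ is bounded and $p\ge2$.

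**Step 5: localization and small $p$.** Let $\tau_\lambda=\inf\{t:\Phi_t>\lambda\}\wedge T$. Multiplying $b$ and $g$ by $\mathbf 1_{(0,\tau_\lambda]}$ replaces $\Phi_T$ by $\Phi_T\wedge\lambda$ and does not increase $J$. Let $X^\lambda$ be the resulting càdlàg convolution.

For each $t$ we have $X^\lambda(t)=X(t)$ a.s. on $\{\Phi_T\le\lambda\}$. Hence the processes $X^\lambda$, $\lambda\in\mathbb N$, paste together to a càdlàg modification of $X$. Fatou's lemma gives the inequality for $p\ge2$.

Finally, the case $p=2$ applied to $X^\lambda$ gives
$$\mathbb P(X^*>K^2\lambda)\le\mathbb P(\Phi_T>\lambda)+C\lambda^{-2}\,\mathbb E(\Phi_T\wedge\lambda)^2.$$
Integrating against $p\lambda^{p-1}d\lambda$ proves the case $0<p<2$. ∎

### Proof of Corollary D

Take $c(t)=t/T$.

(1) For $\rho>2$, Hölder's inequality gives $(V^j_T)^2\le(T\delta_j)^{1-2/\rho}\|a\|_{L^{\rho/2}(0,T)}$. Hence
$$\Phi_T\le C_{\rho,T}\|a\|_{L^{\rho/2}(0,T)}^{1/2}. \tag{9}$$
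Take $\rho=p$ and use the bound on $\mathbb EJ^p$ from Section 2.

(2) The estimate is pathwise, so by homogeneity we may suppose $\int_0^Ta\log^\beta(e+a)\,ds\le1$. Let $I$ be an interval of length at most $T\delta$. Splitting at $a=\delta^{-1/2}$ gives
$$\int_Ia\,ds\le T\delta^{1/2}+\log^{-\beta}(e+\delta^{-1/2}).$$
Thus $V^j_T\le C2^{-j\beta/2}$, and $\sum_j2^{j(1-\beta)/2}<\infty$.

(3) Use the Lévy–Itô decomposition. The drift and the finitely many jumps of norm greater than one give càdlàg pathwise convolutions. For the Wiener part and the compensated small jumps, $a$ is a finite constant, so part 2 applies. ∎

## 4. Proof of Theorem A

Let $K=\sup_{t\le T}\|S(t)\|$ and $\Lambda=\int_0^T(1+\ell)$. We use the clock $c(t)=\Lambda^{-1}\int_0^t(1+\ell)$.

We first check that the drift convolution has continuous paths. For $u\in\mathbb H_p$ and $\phi(s)=f(s,u(s-))$ we have $|S(r)\phi(s)|\le\ell_0(r)(1+u^*)$. If $\ell_0(\epsilon)<\infty$, then
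$$t\mapsto\int_0^{(t-\epsilon)_+}S(t-\epsilon-s)\,S(\epsilon)\phi(s)\,ds$$
is continuous. It differs from the drift convolution by at most $(1+u^*)\int_0^\epsilon\ell_0$, uniformly in $t$. Now let $\epsilon\downarrow0$.

For $I=(t',t'']$, let $\Psi_I$ denote $\Psi$ with all integrands multiplied by $\mathbf 1_I$. Take $u,v\in\mathbb H_p$ and put $\xi=\sup_{t\le t''}|u(t)-v(t)|$. The drift part of $\Psi_I(u)-\Psi_I(v)$ is bounded by $\xi\sup_{|I'|\le|I|}\int_{I'}\ell_0$. For the stochastic part we have $a\le2\xi^2\ell\,\mathbf 1_I$, so
$$\Phi_T\le(2\Lambda)^{1/2}\,\xi\sum_{j\ge0}2^{j/2}\big(\delta_j\wedge(c(t'')-c(t'))\big)^{1/2}.$$
This series is finite. By dominated convergence and the uniform continuity of $c$, it tends to zero uniformly as $|I|\to0$. If $p>2$, we also have $\mathbb EJ^p\le\mathbb E\xi^p\int_I\ell$. Theorem C now gives
$$\|\Psi_I(u)-\Psi_I(v)\|_p\le\eta(|I|)\,\|\xi\|_p,\qquad\eta(0+)=0,$$
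where $\eta$ depends only on $p,D_E,K,T,\ell_0,\ell$. The same estimates show that $\Psi(0)\in\mathbb H_p$. Hence $\Psi$ maps $\mathbb H_p$ into itself.

Choose a partition $0=s_0<\dots<s_N=T$ with $\eta(s_i-s_{i-1})^{p\wedge1}\le1/4$ for all $i$. Set
$$\varrho_i(u,v)=\Big\|\sup_{t\le s_i}|u(t)-v(t)|\Big\|_p^{p\wedge1},\qquad\varrho=\sum_{i=1}^N2^{-i}\varrho_i .$$
Then $\varrho$ is a complete metric on $\mathbb H_p$, comparable to $\|u-v\|_p^{p\wedge1}$. Moreover,
$$\varrho_i(\Psi u,\Psi v)\le\tfrac14\sum_{l\le i}\varrho_l(u,v),\qquad\text{so}\qquad\varrho(\Psi u,\Psi v)\le\tfrac12\varrho(u,v).$$
Consequently, for every $\varphi\in\mathbb H_p$ the equation
$$u=\varphi+\Psi(u) \tag{10}$$
has a unique solution in $\mathbb H_p$. The solution is Lipschitz in $\varphi$, with a constant depending only on $p,D_E,K,T,\ell_0,\ell$. Taking $\varphi=S(\cdot)x$ proves the theorem. ∎

## 5. Proof of Theorem B

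As in [MPR], we work in a scale of spaces. Put
$$\mathbb H^\alpha=\mathbb H_{q/\alpha}\quad(1\le\alpha\le q),\qquad d_j=j+(j-1)\kappa .$$
Under (3) we have $d_n\le q/p<q$. We say that a statement about a $k$-linear operator holds *with loss $\theta$* if it holds in the operator norm of
$$\mathbb H^{\alpha_1}\times\dots\times\mathbb H^{\alpha_k}\to\mathbb H^{\alpha_1+\dots+\alpha_k+\theta}$$
whenever all these indices lie in $[1,q]$. Below, $\epsilon>0$ is arbitrarily small.

**Step 1: the basic operators.** For a predictable $\mathcal Y$-valued process $\phi$, let $\Gamma\phi$ be the sum of its three convolutions. Thus $\Psi(u)=\Gamma F(u_-)$. Fix $\rho=q\vee3$. Theorem C, (9), and the inclusion $L^2\cap L^q\subset L^r$ for $2\le r\le q$ give
$$\|\Gamma\phi\|_r\le C\|\phi\|_{L^r(\Omega;L^\rho(0,T;\mathcal Y))}\qquad(1\le r\le q). \tag{11}$$
For $u\in\mathbb H_q$ and $1\le k\le n$ define
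$$\Psi_k(u)(v_1,\dots,v_k)=\Gamma\big[D^kF(u_-)(v_{1-},\dots,v_{k-})\big].$$

(a) *The operator $\Psi_k(u)$ is bounded with loss $(k-1)\kappa$, with norm at most $C(1+\|u\|_q)^{(k-1)\kappa}$. It is continuous in $u\in\mathbb H_q$ with any loss $\theta>(k-1)\kappa$.*

The bound follows from (2), (11) and Hölder's inequality. In the same way, with loss $\theta$,
$$\|\Psi_k(u_l)-\Psi_k(u)\|\le C\,\big\|\,\|D^kF(u_{l-})-D^kF(u_-)\|\,\big\|_{L^{q/\theta}(\Omega;L^\rho(0,T))}.$$
The inner norm is measurable because $E$ is separable. Suppose $u_l\to u$ in $\mathbb H_q$. Every subsequence has a further subsequence with $\sum_l\|u_l-u\|_q<\infty$. Along it, $u_l\to u$ uniformly a.s. and $\sup_lu_l^*\in L^q$. Dominated convergence proves (a).

(b) *The operator $R(u)=(I-\Psi_1(u))^{-1}$ exists and is bounded with loss $0$, uniformly in $u$. It is continuous in $u\in\mathbb H_q$ with any positive loss.*

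Indeed, for each $r\in[1,q]$ the linear coefficient $DF(t,u(t-))$ satisfies $(H_r)$ with constants independent of $u$. So (10) gives the inverse and its bound. By uniqueness, the inverses on the different spaces agree. Continuity follows from (a) and
$$R(u')-R(u)=R(u')\big(\Psi_1(u')-\Psi_1(u)\big)R(u). \tag{12}$$

**Step 2: first-order expansions.** Let $u=u(x)$, $u'=u(x+y)$ and $v=R(u)S(\cdot)y$. By Theorem A, $\|u'-u\|_q\le C\|y\|_q$. Write $\Psi_0=\Psi$. The fundamental theorem of calculus and (11) give, for $0\le k<n$,
$$\Psi_k(u')-\Psi_k(u)=\int_0^1\Psi_{k+1}\big(u+\vartheta(u'-u)\big)(u'-u,\cdot)\,d\vartheta. \tag{13}$$
For $k=0$, (13) and (a) show that $(I-\Psi_1(u))(u'-u)=S(\cdot)y+o(\|y\|_q)$ in $\mathbb H^{1+\epsilon}$. Applying $R(u)$ gives
$$u'-u=v+o(\|y\|_q)\quad\text{in }\mathbb H^{1+\epsilon}. \tag{14}$$
For $1\le k<n$, (13), (14) and (a) give
$$\Psi_k(u')-\Psi_k(u)=\Psi_{k+1}(u)(v,\cdot)+o(\|y\|_q)\quad\text{with loss }1+k\kappa+\epsilon. \tag{15}$$
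If $n\ge2$, then (12), (15) and (b) give
$$R(u')-R(u)=R(u)\Psi_2(u)(v,R(u)\,\cdot)+o(\|y\|_q)\quad\text{with loss }1+\kappa+\epsilon. \tag{16}$$
So differentiating either kind of factor raises its loss by $1+\kappa$, up to $\epsilon$.

**Step 3: higher derivatives.** Define *trees* recursively, with $u=u(x)$.

- The map $y\mapsto R(u)S(\cdot)y$ is a tree of order $1$.
- Let $k\ge2$, and let $\mathcal T_1,\dots,\mathcal T_k$ be trees of orders $j_1,\dots,j_k$ in disjoint sets of variables. Then $R(u)\Psi_k(u)(\mathcal T_1,\dots,\mathcal T_k)$ is a tree of order $j=\sum_ij_i$.

In the second case $d_j=(k-1)\kappa+\sum_id_{j_i}$. By (a), (b) and induction, a tree of order $j\le n$ is a bounded $j$-linear map $\mathbb L_q^j\to\mathbb H^{d_j}$, of norm at most $C(1+\|x\|_q)^{(j-1)\kappa}$. As a map into $\mathbb H^{d_j+\epsilon}$, it is norm continuous in $x$.

Now let $j<n$. Write the difference of a tree at $x+y$ and at $x$ as a telescoping sum in which one factor changes at a time. Apply (15) or (16) to that factor, and apply the continuity in (a) and (b) to the others. This shows that the tree is Fréchet differentiable in $x$ as a $j$-linear map into $\mathbb H^{d_{j+1}+\epsilon}$. By (15) and (16), its derivative is a finite sum of trees of order $j+1$.

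Starting from (14), we conclude that $u\in C^n(\mathbb L_q;\mathbb H^\alpha)$ for every $\alpha\in(d_n,q]$, and that $D^ju$ is a finite sum of trees of order $j$. This gives the stated bound on $D^nu$, and it proves sufficiency when $q/p>d_n$.

**Step 4: the endpoint $q/p=d_n$.** Here (3) forces $\kappa>0$ and $n\ge2$. Trees of order less than $n$ are already continuous into $\mathbb H^{d_n}$. Consider a tree $R(u)\Psi_k(u)(\mathcal T_1,\dots,\mathcal T_k)$ of order $n$.

Choose a continuous $\chi$ on $[0,\infty)$ with $\mathbf 1_{[0,1]}\le\chi\le\mathbf 1_{[0,2]}$. In the displayed factor $\Psi_k$, replace $D^kF(u_-)$ by $\chi(|u_-|/\lambda)D^kF(u_-)$. The new coefficient is bounded. By the proof of (a), the modified factor is continuous with any positive loss. Since $(k-1)\kappa>0$, the modified tree is continuous into $\mathbb H^{d_n}$.

In that operator norm, it differs from the original tree by at most
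$$C(1+\|x\|_q)^{(n-k)\kappa}\,\big\|(1+u^*)\mathbf 1_{\{u^*>\lambda\}}\big\|_q^{(k-1)\kappa}.$$
As $\lambda\to\infty$, this tends to zero uniformly for $x$ in compact subsets of $\mathbb L_q$. So the original tree is also continuous into $\mathbb H^{d_n}$.

By Step 3, the identities
$$D^{j-1}u(x+y)-D^{j-1}u(x)=\int_0^1D^ju(x+\vartheta y)(y,\cdot)\,d\vartheta\qquad(1\le j\le n)$$
hold for operators into $\mathbb H^{d_n+\epsilon}$. Their integrands are continuous as operators into $\mathbb H^{d_n}=\mathbb H_p$, so they hold there too. Hence $u\in C^n(\mathbb L_q;\mathbb H_p)$.

**Step 5: necessity of (3).** On $\mathbb R^2$ take $A=0$, $B=0$, $G=0$ and $f(x_1,x_2)=(0,\psi(x_1))$, where
$$\psi'(z)=\sin\Theta(z),\qquad\Theta(z)=(1+z^2)^{(1+\kappa)/2}.$$
Condition (2) holds, and $u_2(T)=x_2+T\psi(x_1)$.

Suppose the solution map is $C^n$. Then so is $\mathcal N:L^q(\mathcal F_0)\to L^p(\mathcal F_0)$, $\mathcal N(\xi)=\psi(\xi)$. Passing to a.s. convergent subsequences of difference quotients gives $D^n\mathcal N(\xi)(y,\dots,y)=\psi^{(n)}(\xi)y^n$. Let $\Omega'\in\mathcal F_0$ have probability $\pi>0$. Testing with $y=\pi^{-1/q}\mathbf 1_{\Omega'}$ gives
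$$\|D^n\mathcal N(z\mathbf 1_{\Omega'})-D^n\mathcal N(0)\|\ge|\psi^{(n)}(z)-\psi^{(n)}(0)|\,\pi^{1/p-n/q}. \tag{17}$$

If $q\le np$, fix $z$ with $\psi^{(n)}(z)\ne\psi^{(n)}(0)$ and let $\pi\to0$. Then (17) contradicts the continuity of $D^n\mathcal N$ at $0$.

If $np<q<d_np$, choose $q'>q$ with $q'(1/p-n/q)<(n-1)\kappa$. As $z\to\infty$,
$$\psi^{(n)}(z)=\Theta'(z)^{n-1}\sin^{(n-1)}(\Theta(z))+o(z^{(n-1)\kappa}).$$
Hence there are $c_0>0$ and $z_l\to\infty$ with $|\psi^{(n)}(z_l)|\ge c_0z_l^{(n-1)\kappa}$. Take sets $\Omega_l'$ of probability $z_l^{-q'}$. Then $z_l\mathbf 1_{\Omega'_l}\to0$ in $L^q$, while the right side of (17) tends to infinity. This is again a contradiction. ∎

## 6. Proof of Theorem E

As in [VvW], the semigroup is a multiplier on a conditional trigonometric basis, a device going back to Babenko and to Baillon and Clément. We construct the integrand explicitly, which lets us control its integrability in time. Fix $\epsilon>0$ with $4\epsilon+\beta<1$.

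**The semigroup.** The weight $w(\theta)=|\tan(\theta/2)|^{1-\epsilon}$ on the circle belongs to Muckenhoupt's class $A_2$. By [HMW], the Fourier partial sum operators $P_k$ are therefore uniformly bounded on $L^2(w)$. Let $E$ be the closed span in $L^2(w)$ of $e_k=e^{ik\theta}$, $k\ge1$, regarded as a real Hilbert space. With $\lambda_k=(k!)^4$, put $S(0)=I$ and
$$S(t)=\sum_{k\ge1}\big(e^{-\lambda_kt}-e^{-\lambda_{k+1}t}\big)P_k\qquad(t>0).$$
These operators are uniformly bounded and satisfy $S(t)e_k=e^{-\lambda_kt}e_k$. So they form a bounded $C_0$-semigroup.

The partial sums of $x=\sum_kk^{-\epsilon}e_k$ converge for $0<|\theta|\le\pi$ and are bounded by $C|\theta|^{\epsilon-1}$. To see this, split at $k=1/|\theta|$ and sum by parts. By dominated convergence the series converges in $E$.

Since $w(\theta+\pi)=1/w(\theta)$, the function $y(\theta)=x(\theta+\pi)$ lies in $L^2(1/w)$. Thus $y^*(v)=\operatorname{Re}\frac1{2\pi}\int v\bar y\,d\theta$ is a bounded functional on $E$, and
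$$\mathsf k(t):=y^*(S(t)x)=\sum_{k\ge1}(-1)^kk^{-2\epsilon}e^{-\lambda_kt}.$$

Put $r_j=\lambda_j^{-1}(j+1)^{-2}$ and $\sigma_j=\sum_{k\le j}(-1)^kk^{-2\epsilon}$. Then $r_1=1/4$, $r_{j+1}\le r_j/36$ and $|\sigma_j|\le1$. Also,
$$\sum_{k\le j}\big(1-e^{-2\lambda_kr_j}\big)+\sum_{k>j}e^{-\lambda_kr_j/2}\le4\lambda_jr_j+\frac4{\lambda_{j+1}r_j}=\frac8{(j+1)^2}.$$
Each exponential is monotone in $t$. Hence, on $[r_j/2,2r_j]$,
$$\sup|\mathsf k-\sigma_j|+\operatorname{Var}(\mathsf k)\le16(j+1)^{-2}, \tag{18}$$
where $\operatorname{Var}$ denotes total variation.

**The integrand.** Put $l_i=r_{2i}/2$, $\rho_i=i^{2\epsilon-1}$ and $s_1=0$. Given $s_i$, define $I_i=(s_i,s_i+l_i]$ and
$$L_i(t)=\bar\mu\big((s_i,s_i+l_it]\times(0,1/l_i]\big)\quad(0\le t\le1),\qquad\xi_i=L_i(1).$$
Let $j_i=2i$ if $\xi_i>0$, and $j_i=2i-1$ otherwise. Set $s_{i+1}=s_i+r_{j_i}$.

Since $s_{i+1}\ge s_i+2l_i$, the intervals $I_i$ are disjoint and each $s_i$ is a stopping time. It takes finitely many values, all rational and less than $1$. The $L_i$ are independent compensated Poisson processes of rate one. Define the bounded predictable integrand
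$$g(s,z)=\sum_i\rho_i\,\mathbf 1_{I_i}(s)\,\mathbf 1_{(0,1/l_i]}(z)\,x .$$
In the Wiener case, use instead $L_i(t)=l_i^{-1/2}\big(W(s_i+l_it)-W(s_i)\big)$ and $b=\sum_i\rho_il_i^{-1/2}\mathbf 1_{I_i}\,x$.

In both cases $a=\rho_i^2|x|^2/l_i$ on $I_i$, and $a=0$ outside these intervals. Since $\log(1/l_i)\le Ci\log(i+1)$,
$$\int_0^1a\log^\beta(e+a)\,ds\le C\sum_ii^{4\epsilon-2}\big(i\log(i+1)\big)^\beta<\infty .$$

**Divergence.** The times $s_1,\dots,s_{n+1}$ take finitely many values. By locality of the stochastic integral,
$$y^*(X(s_{n+1}))=\sum_{i\le n}\rho_i\int_0^1\mathsf k(s_{n+1}-s_i-l_it)\,dL_i(t),$$
where the integrals are defined pathwise by integration by parts. In the $i$-th integral, the argument of $\mathsf k$ lies in $[r_{j_i}/2,2r_{j_i}]$. By (18), that integral differs from $\sigma_{j_i}\xi_i$ by at most $4i^{-2}\sup_t|L_i(t)|$. These bounds are independent of $n$ and are summable a.s.

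By the choice of $j_i$,
$$\sum_{i\le n}\rho_i\sigma_{j_i}\xi_i=\sum_{i\le n}\rho_i\sigma_{2i-1}\xi_i+2^{-2\epsilon}\sum_{i\le n}\frac{\xi_i^+}{i}.$$
The first sum converges a.s., because the $\xi_i$ are independent and centred with variance one, and $\sum_i\rho_i^2<\infty$. The second tends to $+\infty$ a.s., because $\mathbb E\xi_1^+>0$ and $\sum_i(\xi_i^+-\mathbb E\xi_i^+)/i$ converges a.s. Hence $|X(s_{n+1})|\to\infty$ a.s. along rational times. ∎
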